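# Infinitely many families of bound states bifurcating from the essential spectrum, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $-\Delta u+V(x)u=a(x)|u|^{p-1}u$ in $\mathbb R^N$. The coefficients tend to constants from the attractive side, with a lower order remainder that may oscillate. No symmetry, smallness or sign condition on the derivatives of $V$ and $a$ is assumed. We prove that every Lusternik–Schnirelmann level is a critical value. This gives infinitely many families of solutions, defined for all negative frequencies, which bifurcate from the bottom of the essential spectrum. The Palais–Smale condition is replaced by a quantitative Morse–Sard theorem, which we prove for every real subcritical $p$.

## 1. Introduction and Main Results

The operator $-\Delta$ has no eigenvalues on $\mathbb R^N$, and yet solutions of

$$-\Delta\psi-\lambda\psi=a(x)|\psi|^{p-1}\psi,\qquad \psi\in H^1(\mathbb R^N),\quad\lambda<0,\tag{1.1}$$

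can branch off from the bottom of its spectrum, see [St]. Suppose that $a\to A>0$ at infinity and that $a$ has no symmetry. Ambrosetti and Badiale [AB] for $N=1$, and Badiale and Pomponio [BP] for all $N$, found one bifurcating family by perturbing the ground state of the limit equation. One of the hypotheses in [BP] is $|x|^\gamma(a(x)-A)\to L\ne0$.

In the radial setting much more is true: minimax theory gives an unbounded sequence of solutions for every $\lambda<0$, as in [BL]. We show that this remains true without symmetry when $L>0$ and the limit above is approached at a power rate.

We work with the more general equation

$$-\Delta u+V(x)u=a(x)|u|^{p-1}u,\qquad u\in H^1(\mathbb R^N),\tag{1.2}$$

where $N\ge2$, $p>1$ and $(N-2)p<N+2$. For attractive coefficients the ground state is due to Lions [Li]. A second solution was found by Zhu [Zhu], and about $N/2$ pairs by Clapp and Weth [CW]. Cerami, Devillanova and Solimini [CDS] obtained infinitely many solutions for $a=1$. They assume that, near infinity, $\partial_rV$ is positive, decays more slowly than any exponential, and controls the tangential gradient of $V$. These conditions enter through a Pohozaev identity, and a small oscillating term in $V$ destroys them.

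For the repulsive potentials $V=1+L|x|^{-\gamma}+O(|x|^{-\gamma-\vartheta})$, $L>0$, Wei and Yan [WY] conjectured that this expansion alone implies the existence of infinitely many positive solutions. Zhang [Zh] proved it for $\gamma+\vartheta\ge1$. Our first theorem settles the corresponding multiplicity question for the attractive sign, with solutions allowed to change sign, for all $\gamma,\vartheta>0$, under the following hypotheses.

**(h₁)** $V,a\in L^\infty(\mathbb R^N)$, $\operatorname{ess\,inf}V>0$, and $V,a\to1$ as $|x|\to\infty$.

**(h₂)** Either $p$ is an odd integer, or $V$ and $a$ are $C^\infty$ and each of their derivatives is bounded.

**(h₃)** There are $k_V,k_a\ge0$, not both zero, and $\theta\in(0,1]$ such that
$$V=1-k_Vw+O(w^{1+\theta}),\qquad a=1+k_aw+O(w^{1+\theta}).$$
Here $w\in C^1(\mathbb R^N)$ is positive, vanishes at infinity, and satisfies $x\cdot\nabla w\le0$ and $|\nabla w|\le Cw^{1+\theta}$.

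The function $w$ may be anisotropic and may decay arbitrarily slowly. Hypothesis (h₃) puts no restriction on $V$ and $a$ in bounded sets, where $a$ may change sign. Let

$$I(u)=\frac12\int(|\nabla u|^2+Vu^2)-\frac1{p+1}\int a|u|^{p+1},\qquad \mathcal N=\{u\ne0: I'(u)u=0\},$$

and let $J$ be the same functional with $V=a=1$. The Lusternik–Schnirelmann levels are

$$c_n=\inf\{\max\nolimits_{\Sigma}I:\ \Sigma\subset\mathcal N\text{ compact, symmetric, of genus}\ge n\}.$$

**Theorem 1.1.** *Assume (h₁), (h₂), (h₃). Then every $c_n$ is a critical value of $I$, and $c_n\to+\infty$.*

**Theorem 1.2.** *Let $a$ be bounded, satisfy (h₂), and let $a(x)=A+L|x|^{-\gamma}+O(|x|^{-\gamma-\vartheta})$ at infinity, with $A,L,\gamma,\vartheta>0$. Then (1.1) has families of nontrivial solutions $\{\psi_{n,\lambda}\}_{\lambda<0}$, $n\ge1$, such that:*

1. *for every $\lambda<0$, $\|\psi_{n,\lambda}\|_{H^1}\to\infty$ as $n\to\infty$;*
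2. *for $-1\le\lambda<0$, the solutions $\psi_{n,\lambda}$, $n\ge1$, have distinct energies;*
3. *each family bifurcates from the origin in $L^\infty$ as $\lambda\to0$, and also in $H^1$ if $p<1+4/N$.*

The proof moves the escaping part of a Palais–Smale sequence back towards the origin, which lowers the energy. This motion has to be switched off somewhere, and there the remainder in (h₃) can raise the energy. We therefore need a region free of almost critical points in which to switch it off. The sign-changing solutions of the limit equation are not classified, so we obtain this region from the following result.

**Theorem 1.3.** *For every $C_0,\tau>0$ there is $C$ such that, for all $\delta\in(0,1)$, the set*
$$\{J(u):\ \|u\|\le C_0,\ \|J'(u)\|\le\delta\}$$
*is covered by $C\delta^{-\tau}$ intervals of length $\delta$. In particular, the Palais–Smale levels of $J$ form a set of Hausdorff dimension zero.*

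**Remark 1.4.** Unless $p$ is an odd integer, $J$ has only finitely many derivatives, while no bound is available on the nullity of its critical points as the energy grows. Thus Theorem 1.3 follows neither from the Morse–Sard theorems of [FNSS] nor from that of Yomdin [Y]. The idea of replacing smoothness by semialgebraic approximation is Yomdin's, see [YC]. Our task is to show that such approximations survive the solution of the equation.

**Remark 1.5.** We do not treat $L<0$, a remainder which is only $o(|x|^{-\gamma})$, or the second power present in [BP]. We do not claim that the families are continuous in $\lambda$.

Section 2 contains the abstract tools. Theorem 1.3 is proved in Section 3, the deformation is built in Section 4, and Theorems 1.1 and 1.2 are proved in Section 5.

**Notation**

- $\|\cdot\|$ is the usual norm of $H^1(\mathbb R^N)$, and differentials are identified with gradients.
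- $u$ is *$\delta$-critical* for $I$ if $\|I'(u)\|\le\delta$.
- $\mathcal K$ is the set of critical points of $I$, including $0$, and $\mathcal N^c=\mathcal N\cap\{I\le c\}$.
- $Q_z=z+[0,1)^N$ for $z\in\mathbb Z^N$.
- $G$ denotes both $(1-\Delta)^{-1}$ and its kernel.
- $C$ denotes positive constants whose value may vary.

## 2. Abstract theory for almost critical values

A subset of $\mathbb R^m$ has *complexity* at most $D$ if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. We use the Tarski–Seidenberg theorem and the following facts, in which $C=C(m,D)$.

**(S₁)** Given $M$ sets of complexity at most $D$, there is a partition of $\mathbb R^m$, compatible with all of them, into at most $CM^\kappa$ sets of complexity at most $C$. The exponent $\kappa$ depends only on $m$ [CEGS].

**(S₂)** A subset of the unit cube of complexity at most $D$ has at most $C$ connected components, each of geodesic diameter at most $C$. For $r\le1$, the $r$-neighbourhood of its boundary has measure at most $Cr$ [YC, Chapters 4 and 5].

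**(S₃)** If $\ell$ is a polynomial of degree at most $D$ with $\max|\ell|=1$ on the unit cube, then $\{|\ell|<\varepsilon^D\}$ has measure at most $C\varepsilon$ in the cube [BG].

An *$(M,D)$-spline* is a function whose domain is partitioned into at most $M$ pieces of complexity at most $D$, on each of which it is a polynomial of degree at most $D$. It need not be continuous, and it may take values in a Banach space.

**Definition 2.1.** A uniformly bounded family of measurable functions on a fixed box is *tame* if for every $\tau>0$ there is $D$ with the following property. For every $\varepsilon\in(0,1)$, each member of the family is within $\varepsilon$ in $L^1$ of a $(D\varepsilon^{-\tau},D)$-spline.

By truncation, the spline can be given the same bound as the function. Since $\tau$ is arbitrary, it suffices to obtain, for small $\varepsilon$, an error $C_\tau\varepsilon^{1/2}$ with $C_\tau\varepsilon^{-C\tau}$ pieces, where $C$ does not depend on $\tau$.

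Taylor's formula on boxes of side $\varepsilon^\tau$ shows that bounded subsets of $C^\infty$ are tame. On boxes of side about $\varepsilon^\tau|y|$ it gives the following.

**(T)** Suppose that $|y|^{|\alpha|}|\partial^\alpha\varphi(y)|\le C_\alpha$ for all $\alpha$ and $\eta/2\le|y|\le2B$. Then on $\eta\le|y|\le B$ the function $\varphi$ is uniformly within $C_\tau\varepsilon$ of a $(C\varepsilon^{-m\tau}\log(2B/\eta),C_\tau)$-spline.

**Lemma 2.2.** *Given $k,B,\tau$, there is $D$ with the following property. For every $\varepsilon\in(0,1)$ there are at most $D\varepsilon^{-\tau}$ polynomials $P_j$ on $\mathbb C^k$, of degree at most $D$, such that for $|c|\le B$ each root of $z^k+c_1z^{k-1}+\dots+c_k$ is within $\varepsilon$ of some $P_j(c)$.*

*Proof.* We use induction on $k$, the case $k=1$ being clear. After a polynomial substitution, $c_1=0$. If $\max|c_i|^{1/i}\le\varepsilon/2$, all roots are within $\varepsilon$ of $0$. Otherwise we rescale $z$ by one of $O(\log(2/\varepsilon))$ powers of $2$, so that $1/2\le\max|c_i|^{1/i}\le1$.

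On this compact set of coefficients the polynomial has at least two distinct roots. Hence, on each ball of a fixed finite cover, it is a product of two monic polynomials of lower degree whose coefficients are holomorphic in $c$. On boxes of side $\varepsilon^\tau$, replace these coefficients by Taylor polynomials of degree greater than $k/\tau$. This changes the coefficients by $O(\varepsilon^k)$ and the roots by $O(\varepsilon)$. Now apply the inductive hypothesis to the factors. We obtain $O(\varepsilon^{-C\tau})$ polynomials, with $C=C(k)$. ∎

**Lemma 2.3.** *Tameness is preserved by:*

1. *sums and products of two families;*
2. *composition with a Lipschitz function $\varphi$, smooth off $0$, such that every $s^j\varphi^{(j)}(s)$ is bounded on bounded sets;*
3. *integration in one of the variables;*
4. *convolution in variables $y\in\mathbb R^N$ with kernels $F$ supported in the unit ball and satisfying $|\partial^\alpha F(y)|\le C_\alpha|y|^{1-N-|\alpha|}$, the box being shrunk by $1$ in those variables.*

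*Proof.* Statement 1 is immediate, and 2 follows from (T) with $\eta=\varepsilon$.

For 3, approximate the integrand by a bounded spline. The integral of each piece is a bounded semialgebraic function whose graph has bounded complexity, because the primitive of a polynomial is a polynomial. We shall show that such functions form a tame family. One can then approximate each of them within $\varepsilon^2$ and add the results using (S₁).

So let $|g|\le B$ have a graph of bounded complexity. Then $P(t,g(t))=0$ for a nonzero polynomial $P$ of bounded degree $k$. Normalize $\max|P|=1$ over $t$ in the box and $y\in[B+1,B+2]$, and let the maximum be attained with $y=y_0$. Write
$$P(t,y_0+y)=\ell(t)+\sum_{i=1}^kc_i(t)y^i.$$
Then $\max|\ell|=1$, and $\xi=\ell/(g-y_0)$ solves the monic equation
$$\xi^k+\sum_{i=1}^kc_i\ell^{i-1}\xi^{k-i}=0,$$
whose coefficients are bounded polynomials in $t$.

By (S₃), outside a set of measure $C\varepsilon$ we have $|\xi|\ge\varepsilon^k/C$ and $g=y_0+\ell/\xi$. Approximate $\xi$ within $\varepsilon^{2k+1}$ by Lemma 2.2, take real parts, and approximate the reciprocal by (T). We get $O(\varepsilon^{-C\tau})$ polynomials $P_j(t)$ of bounded degree such that the sets $\{|g-P_j|\le C\varepsilon\}$ cover the box outside the exceptional set. These sets have bounded complexity, and (S₁) gives the required spline.

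For 4, the functions $\eta^NF1_{|y|\ge\eta}$, $0<\eta<1$, form a tame family by (T). By 1 and 3, so do their convolutions with a tame family. Take $\eta=\varepsilon$, approximate within $\varepsilon^{N+1}$, and use $\int_{|y|<\varepsilon}|F|\le C\varepsilon$. ∎

**Theorem 2.4.** *Consider a family of pairs of uniformly Lipschitz $C^1$ maps $h$ and $\mu$ on a fixed cube of $\mathbb R^m$, with values in $\mathbb R$ and $\mathbb R^m$. Assume that $|\nabla h|\le C|\mu|$ and that the components of $\mu$ form a tame family. Then, for all $\tau,\delta\in(0,1)$, the set $h(\{|\mu|\le\delta\})$ is covered by $C_\tau\delta^{-\tau}$ intervals of length $\delta$.*

*Proof.* We may assume that $\delta$ is small. Put $r=\delta^{m+1}$. Take a spline $P$ with $O(\delta^{-\tau})$ pieces $X_j$ and $\|P-\mu\|_{L^1}\le r^{m+1}$. Let $X_j'=\{t:B(t,r)\subset X_j\}$.

For $t\in X_j'$, the mean of $|P-\mu(t)|$ on $B(t,r)$ is $O(r)$. Norms on polynomials of bounded degree are equivalent, so $|P(t)-\mu(t)|\le Cr$. By (S₂), the complement of $\bigcup X_j'$ has measure $O(\delta^{m+1-\tau})$. Thus every point of the cube is within $\delta$ of some $X_j'$.

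It follows that $\{|\mu|\le\delta\}$ lies within $\delta$ of the sets $X_j'\cap\{|P|\le C\delta\}$. These have bounded complexity, and $|\nabla h|\le C\delta$ on them. By (S₂), each has boundedly many components, and $h$ oscillates by $O(\delta)$ on each component. ∎

## 3. A Morse–Sard result

In this section we assume only (h₁) and (h₂), so everything applies also to $J$. Put $g(x,s)=a(x)|s|^{p-1}s+(1-V(x))s$, so that $I'(u)=u-Gg(u)$.

Fix $C_0$, and let $u$ be $\delta$-critical with $\|u\|\le C_0$ and $\delta\le1$. The map $u\mapsto Gg(u)$ is Lipschitz on bounded sets of $H^1$. Iterating it a fixed number of times, the usual subcritical bootstrap gives $\tilde u$ with

$$\|\tilde u-u\|+\|I'(\tilde u)\|\le C\delta,\qquad\|\tilde u\|_{C^1}\le B.\tag{3.1}$$

We now make a finite-dimensional reduction of Amann–Zehnder type [AZ]. Take $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $f_b(s)=\varphi(s/b)|s|^{p-1}s$. For a finite union $S$ of cubes $Q_z$, set

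$$g_S(x,s)=a(x)\big(1_S(x)f_B(s)+1_{S^c}(x)f_{b_0}(s)\big)+(1-V(x))s.$$

Let $I_S$ be the corresponding functional. Choose $b_0$ small, and a nonempty finite union of cubes $S_0$, so that
$$|\partial_sg_S|\int Ge^{|x|/2}\le\tfrac18\quad\text{outside } S,\text{ whenever } S\supset S_0.$$

To $u$ we associate the set $S$ consisting of $S_0$ and the cubes where $\sup|\tilde u|>b_0$. By (3.1), each of the latter carries a definite amount of the $L^2$ norm of $\tilde u$. Hence $S$ has at most $k_0=k_0(C_0)$ cubes. All estimates below are uniform over the sets $S\supset S_0$ with at most $k_0$ cubes.

Let $Y$ be the space with norm $\|e^{\operatorname{dist}(x,S)/2}u\|_\infty$. Divide $S$ into cubes of side $1/l$. Let $\Pi$ be the averaging operator on these cubes, with value zero outside $S$. By the Poincaré inequality, $G(1-\Pi)1_S$ has norm $O(1/l)$ on $L^2$, $L^\infty$ and $Y$. We fix $l$ so that, on these three spaces and for every function $v$,

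$$\|G(1-\Pi)\,\partial_sg_S(v)\|\le1/4.\tag{3.2}$$

Identify the range of $\Pi$ with $\mathbb R^m$, and let $t$ vary in a fixed large cube. By (3.2), the equation

$$u(t)=G\big[t+(1-\Pi)g_S(u(t))\big]\tag{3.3}$$

has a unique solution in $Y$. The map $t\mapsto u(t)$ is $C^1$, bounded and Lipschitz into $Y\cap H^2$, and $\nabla u(t)$ is bounded in $Y$. Put

$$\mu(t)=t-\Pi g_S(u(t)),\qquad h(t)=I_S(u(t)).$$

Since $I_S'(u(t))=G\mu(t)$, we have $|\nabla h|\le C|\mu|$.

**Lemma 3.1.** *There are $\delta_1,b_1>0$ with the following property. If $\|u\|\le C_0$ and $u$ is $\delta$-critical with $\delta\le\delta_1$, then $\|u\|_{L^2(Q_z)}\ge b_1$ for each cube of $S\setminus S_0$. Moreover, for some $t$,*
$$\|u-u(t)\|+|\mu(t)|+|I(u)-h(t)|\le C\delta,\qquad |u(t)|+|\nabla u(t)|\le Ce^{-\operatorname{dist}(x,S)/2}.$$

*Proof.* The first statement follows from (3.1). We have $g_S(\tilde u)=g(\tilde u)$ and $I_S(\tilde u)=I(\tilde u)$. With $t=\Pi g(\tilde u)$, the function $\tilde u$ solves (3.3) up to $O(\delta)$ in $H^1$. Now (3.2) gives $\|\tilde u-u(t)\|_{L^2}\le C\delta$, and (3.3) gives the same bound in $H^1$. The remaining estimates follow. ∎

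The next lemma is the main step.

**Lemma 3.2.** *For each $m$, the components of the maps $\mu$ form a tame family.*

*Proof.* If $p$ is an odd integer, $g_S$ is smooth in $s$ with bounded derivatives. Then the maps $\mu$ are bounded in $C^\infty$, and we are done. So assume that $V$ and $a$ are smooth. Note that $\partial_sg_S$ is uniformly Hölder in $s$, with exponent $\alpha_0=\min(1,p-1)$.

**Step 1. Separation of the small scales.** For small $\rho$, write $G=G_1+G_2$ with $G_1(x)=\varphi(2|x|/\rho)G(x)$. On $L^\infty$ and $Y$ we have $\|G_1\|\le C\rho$ and $\|\partial^\alpha G_2\|\le C_\alpha\rho^{-|\alpha|}$. The kernels $\rho^NG_1(\rho y)$ satisfy the conditions of Lemma 2.3(4) uniformly.

Let $U(v)$ be the solution of $U=v+G_1g_S(U)$, and put
$$\Phi(v)=g_S(U(v)),\qquad\mathcal L=G(1-\Pi)-G_1=G_2-G\Pi.$$
The map $\Phi$ is $C^{1,\alpha_0}$ on $L^\infty$, uniformly in $\rho$. By (3.2), $\|\mathcal L\Phi'(v)\|\le1/2$ on $L^\infty$ and $Y$. The function $v(t)=u(t)-G_1g_S(u(t))$ satisfies

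$$v(t)=Gt+\mathcal L\Phi(v(t)),\qquad\mu(t)=t-\Pi\Phi(v(t)).\tag{3.4}$$

**Step 2. One evaluation of $\Phi$.** Fix $\beta>0$ and $D$. Let $1/\rho$ be a multiple of $l$ comparable to $\varepsilon^{-\beta}$. Let $X$ be a set of parameters $t$ of complexity at most $D$. Let $q:X\to Y$ be a polynomial of degree at most $D$, bounded by $D$, and put $v=Gt+\mathcal Lq$.

We claim that there is a $(C\rho^{-\kappa'},C)$-spline $\tilde q:X\to Y$, bounded by $C$, such that

$$\int_X\Big(\|\mathcal L(\Phi(v)-\tilde q)\|_\infty+\|\Pi(\Phi(v)-\tilde q)\|_\infty\Big)dt\le C\varepsilon^2.\tag{3.5}$$

Here $C$ depends on $\beta$ and $D$, but $\kappa'$ depends only on $m$ and $N$.

Fix an integer $k\ge2/\beta$, and let $U_0=0$, $U_{i+1}=v+G_1g_S(U_i)$. Then $\|U_k-U(v)\|_\infty\le C\varepsilon^2$. With $\nu=t-\Pi q$ we have
$$v=G_2(q+\nu)+G_1\nu.$$
Put $x=x_0+\rho y$ with $|y|_\infty\le k+1$, and multiply by $1_X(t)$. The first term is polynomial in $t$ and has all its $y$-derivatives bounded, so it is tame by Taylor's formula in $y$. The function $\nu$ is a spline with boundedly many pieces, so the second term is tame by Lemma 2.3(4).

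The rescaled functions $a$, $V$, $1_S$ are tame too. Applying Lemma 2.3 $k$ times, we find that the functions
$$(t,y)\mapsto1_X(t)\,g_S(U_k)(t,x_0+\rho y),\qquad|y|_\infty\le1,\tag{3.6}$$
form a single tame family as $\rho,x_0,X,q,S$ vary.

Consider the $O(\rho^{-3N})$ cubes of the grid of side $\rho^2$ which lie within distance $1/\rho$ of $S$. Let $\pi$ be the $L^2$ projection onto the functions that are polynomials of degree at most $k$ on each of them and vanish elsewhere. Then $\Pi\pi=\Pi$. Taylor's formula for the kernel $G_2$, together with the weight of $Y$, gives
$$\|\mathcal L(1-\pi)\|_{Y\to L^\infty}=\|G_2(1-\pi)\|_{Y\to L^\infty}\le C\rho^k.$$
So it suffices to approximate $\pi g_S(U_k)$.

This function has $O(\rho^{-3N})$ Legendre coefficients. Each is $\rho^{-N}$ times the $y$-integral of a function (3.6) against a bounded polynomial on a cube. By Lemma 2.3, each such integral is approximated within $\varepsilon^2\rho^{4N}$ in $L^1(dt)$ by a $(C\rho^{-1},C)$-spline. Truncate each approximate coefficient at the bound $Ce^{-\operatorname{dist}(x_0,S)/2}$ satisfied by the true one. A common partition from (S₁) proves the claim.

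**Step 3. Newton's method with a frozen derivative.** Fix a small $\tau>0$ and an integer $j_0\ge1/(\alpha_0\tau)$. Then take $\beta=\tau/(\kappa'(j_0+1))$.

Divide the parameter cube into cubes of side about $\varepsilon^\tau$. On one of them, with centre $t_0$, set $\mathcal B=\Phi'(v(t_0))$ and $q_0=\Phi(v(t_0))$. Given a bounded spline $q_j$, put $v_j=Gt+\mathcal Lq_j$, and apply Step 2 on each of its pieces to obtain $\tilde q_j$. Define $q_{j+1}$ by the linear equation
$$q_{j+1}=\tilde q_j+\mathcal B\mathcal L(q_{j+1}-q_j).$$
It is uniquely solvable because $\|\mathcal L\mathcal B\|\le1/2$, and its solution is a bounded spline with the pieces of $\tilde q_j$. We stop at $\tilde q_{j_0}$. The total number of pieces is
$$M\le C\varepsilon^{-m\tau}\rho^{-\kappa'(j_0+1)}\le C\varepsilon^{-(m+1)\tau}.$$

By (3.5) and Chebyshev's inequality, all the integrands in (3.5) are at most $\varepsilon$ outside a set of measure $CM\varepsilon\le C\varepsilon^{1/2}$. By (3.4), $e_j=v_j-v(t)$ satisfies
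$$(1-\mathcal L\mathcal B)e_{j+1}=\mathcal L\big[\Phi(v_j)-\Phi(v(t))-\mathcal Be_j\big]+\mathcal L\big[\tilde q_j-\Phi(v_j)\big].$$
Hence, outside the exceptional set,
$$\|e_0\|_\infty\le C\varepsilon^\tau,\qquad\|e_{j+1}\|_\infty\le C(\varepsilon^\tau+\|e_j\|_\infty)^{\alpha_0}\|e_j\|_\infty+2\varepsilon.$$
This gives $\|e_{j_0}\|_\infty\le C\varepsilon$. Therefore the bounded spline $t-\Pi\tilde q_{j_0}$ is within $C\varepsilon^{1/2}$ of $\mu$ in $L^1$. ∎

**Lemma 3.3.** *The critical values of $I$ form a null set. Moreover, for $R\ge1$ and $\tau,\delta\in(0,1)$, the values of $I$ at the $\delta$-critical points of norm at most $C_0$ supported in $B_R$ are covered by $C_\tau R^{Nk_0}\delta^{-\tau}$ intervals of length $\delta$.*

*Proof.* Apply Lemmas 3.1 and 3.2 and Theorem 2.4. There are countably many sets $S$, and only $O(R^{Nk_0})$ of them arise from functions supported in $B_R$ when $\delta\le\delta_1$. ∎

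We also record a splitting. Let $u$ be as in Lemma 3.1 and let $R$ be large. Multiply $u(t)$ by a smooth cutoff equal to $1$ within distance $R/2$ of $S$ and to $0$ beyond distance $R$. Split the product according to the components of the $2R$-neighbourhood of $S$. We obtain at most $k_0$ functions $v_j$, bounded in $H^2$, with disjoint supports of diameter $O(R)$, such that

$$\Big\|u-\sum_jv_j\Big\|+\sum_j\|I'(v_j)\|\le C(\delta+e^{-R/5}).\tag{3.7}$$

*Proof of Theorem 1.3.* Use (3.7) for $J$, with $R=\log^2(1/\delta)$ and $\delta$ small. Then $J(u)=\sum J(v_j)+O(\delta)$, and Lemma 3.3 applies to a translate of each $v_j$. There are at most $k_0$ terms and $\tau$ is arbitrary, so the theorem follows. ∎

## 4. A deformation at infinity

From now on (h₃) is also assumed. Let $c_\infty>0$ be the ground state energy of $J$. We use the standard splitting lemma, see [BC], [Li].

**(PS)** Every Palais–Smale sequence $u_i$ of $I$ at level $c$ has a subsequence converging weakly, and in $H^1_{loc}$, to some $v\in\mathcal K$. Either the convergence is strong, or $I(v)\le c-c_\infty$ and $\liminf\|u_i-v\|\ge\nu_0$, for a fixed $\nu_0>0$.

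In particular $\mathcal K$ is locally compact. We call *block* a nonempty compact symmetric subset of $\mathcal K$ which is open in $\mathcal K$.

Fix a block $K$ and a level $c>0$, and choose $C_0$ so that $\|u\|\le C_0$ on $\mathcal N^{c+1}$. Fix $r<\min(\nu_0,b_1)/8$ so small that $K$ contains every critical point within distance $4r$ of it. By (PS), a Palais–Smale sequence within distance $4r$ of $K$ approaches $K$.

For small $s>0$, put
$$R=\log^2(1/s),\qquad\omega=s^{1+\theta/4},\qquad\omega_1=s^{1+3\theta/4}.$$
Let $\chi$ be a cutoff equal to $1$ on $B_{3R}$ and supported in $B_{4R}$, with $|\nabla\chi|\le1$. Define
$$e(u)=\frac{k_V}2u^2+\frac{k_a}{p+1}|u|^{p+1},\qquad\Gamma(u)=\int_{|x|>2R}w\,e(u),\qquad d(u)=\operatorname{dist}(\chi u,K),$$
$$\Omega=\{u:\ d(u)<r,\ \Gamma(u)<s/2\}.$$

The functions $d$ and $\Gamma$ are even, and they pass to the limit along weakly convergent Palais–Smale sequences. Solutions decay exponentially, so each $v\in K$ belongs to $\Omega$ for small $s$.

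Since $w^{-\theta}$ is Lipschitz,

$$w(y)\le Cs\quad\Longrightarrow\quad|y|\ge s^{-\theta}/C'\ \text{ and }\ w(x)=w(y)+O(Rs^{1+\theta})\ \text{ for }|x-y|=O(R).\tag{4.1}$$

The first lemma finds the region in which the deformation will be switched off.

**Lemma 4.1.** *For every small $s$ there is $\sigma\in[s,2s]$ with the following properties. If $\|u\|\le C_0$, $d(u)\le3r$ and $\Gamma(u)\le3s$, then:*

1. *$\|\Gamma'(u)\|\le C(s+\|I'(u)\|)$;*
2. *if also $|I(u)-c|\le\omega$ and $\|I'(u)\|\le\omega$, then $d(u)<r/2$ and $|\Gamma(u)-\sigma|>\omega$.*

*Proof.* We may assume $\delta=\|I'(u)\|\le\delta_1$ and apply Lemma 3.1. Since $K$ is compact and $d(u)\le3r<b_1/2$, the cubes of $S$ contained in $B_{3R}$ lie in a fixed ball. Since $\Gamma(u)\le3s$, we have $w\le Cs$ on all the other cubes of $S$.

The decay of $u(t)$ and (4.1) then give $\|\Gamma'(u(t))\|\le Cs$. Statement 1 follows because $\Gamma'$ is Lipschitz on bounded sets, uniformly in $s$.

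For 2, use (3.7). One piece, $v_0$, is supported in $B_{2R}$. Each of the others is supported in a ball $B(y_j,CR)$ with $w(y_j)\le Cs$. The function $v_0=\chi u+O(\omega)$ is $C\omega$-critical and within distance $4r$ of $K$. Hence $d(u)<r/2$ for small $s$. Moreover, by (h₃) and (4.1),

$$I(u)+\Gamma(u)=I(v_0)+\sum_{j\ge1}J(v_j)+O(\omega).$$

For $j\ge1$, the function $v_j$ is $C\omega$-critical for the constant coefficient functional $J-w(y_j)\int e$. Thus, for suitable $\xi_j,\zeta_j=1+O(s)$, the rescaled function $\tilde v_j(x)=\xi_jv_j(y_j+\zeta_jx)$ is $C\omega$-critical for $J$. The $H^2$ bound gives $\|\tilde v_j-v_j(y_j+\cdot)\|\le CRs$. Therefore
$$J(v_j)=J(\tilde v_j)+O(\omega Rs+R^2s^2)=J(\tilde v_j)+O(\omega).$$

Apply Lemma 3.3 to $v_0$ and to the $\tilde v_j$. For any $\tau>0$, all possible values of $I(u)+\Gamma(u)$ lie in $O(\omega^{-\tau})$ intervals of length $\omega$. For small $\tau$ we have $\omega^{1-\tau}=o(s)$. So we can choose $\sigma\in[s,2s]$ with $c+\sigma$ at distance greater than $2\omega$ from all these intervals. ∎

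**Lemma 4.2.** *Every $v\in\mathcal K$ belongs to a block on which $I\le I(v)+c_\infty/2$.*

*Proof.* In a locally compact metric space, a compact component has arbitrarily small compact open neighbourhoods. So it suffices to prove that each component $Z$ of $\mathcal K$ is compact. By Lemma 3.3, $I$ has a constant value $c\ge0$ on $Z$. We use induction on the integer part of $c/c_\infty$.

If $Z$ is not compact, (PS) gives $u_i\in Z$ with $u_i\rightharpoonup v$ and $0\le I(v)\le c-c_\infty$. This is impossible if $c<c_\infty$. Otherwise, by induction, $v$ lies in a block $K$.

By Lemma 4.1(2), for small $s$ the set $Z\cap\{d\le3r,\ \Gamma\le\sigma\}$ is open and closed in $Z$. It contains $u_i$ for large $i$, so it equals $Z$. Letting $s\to0$, we find that every point of $Z$ is within distance $3r$ of $K$. Then $Z\subset K$, a contradiction. ∎

We now move the distant part of a function towards the origin. Suppose that $\max_KI\le c-c_\infty/2$, and let
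$$\mathcal A=\{u\in\mathcal N:\ |I(u)-c|\le\omega,\ d(u)\le3r,\ \Gamma(u)\le3s\}.$$

**Lemma 4.3.** *Let $r$ be small enough. There is $\delta_2>0$ such that, for all small $s$, there is a continuous map $H:[0,1]\times\mathcal A\to\mathcal N$, odd in $u$, with $H(0,u)=u$ and*
$$I(H(\cdot,u))\le I(u)+CRs^{1+\theta},\qquad I(H(1,u))\le I(u)-s\quad\text{if }\|I'(u)\|\le\delta_2.$$

*Proof.* Fix $\xi_1$ with $I(\xi_1u)\le-1$ on $\mathcal N$. Suppose that $\|v\|\le C$ and $I(\xi v)\le I(\xi u)+\epsilon$ for $0\le\xi\le\xi_1$, where $\epsilon<1$. Then the ray through $v$ meets $\mathcal N$ at a unique point $\xi(v)v$. The number $\xi(v)\in[1/C,\xi_1]$ depends continuously on $v$, and $I(\xi(v)v)\le I(u)+\epsilon$. So we may deform in $H^1$, estimate $I(\xi\,\cdot)$ for $\xi\le\xi_1$, and project radially at the end.

**Step 1. Removing the tails.** Fix a small $b<b_1$. By interpolation,

$$\|u\|_{L^2(Q_z)}\le b\quad\Longrightarrow\quad\int_{Q_z}|u|^{p+1}\le o_b(1)\|u\|^2_{H^1(Q_z)},\tag{4.2}$$

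where $o_b(1)\to0$ as $b\to0$. Let $\varphi_1:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put
$$\alpha_z=\varphi_1(\|u\|_{L^2(Q_z)}/b),\qquad\beta_z=\varphi_1(2\|u\|_{L^2(Q_z)}/b).$$
Boundedly many $\beta_z$ are nonzero, and $\beta_z=1$ whenever $\alpha_z>0$.

Let $\Theta:[0,\infty)\to(0,1]$ be smooth, with $\Theta=1$ on $[0,1]$ and $\Theta(y)=1/y$ for $y\ge2$. For a small fixed $\epsilon_0$, set
$$\phi_u(x)=\Theta\Big(\sum_z\alpha_ze^{\epsilon_0(R-|x-z|)}\Big).$$
Then $|\nabla\phi_u|\le C\epsilon_0\phi_u$. Also $\phi_u\le Ce^{-\epsilon_0R}$ on the cubes with $\alpha_z=1$, and $\phi_u=1$ outside the balls $B(z,2R)$ with $\alpha_z>0$.

Let $\phi=\varsigma\phi_u$, $0\le\varsigma\le1$. Passing from $u$ to $(1-\phi)u$ lowers the quadratic part of $I$ by at least $C^{-1}\int\phi(|\nabla u|^2+u^2)$. It changes the other part by at most $C\int\phi|u|^{p+1}$. The function $\phi$ is comparable to a constant on each cube, so (4.2) gives

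$$I(\xi(1-\phi)u)\le I(\xi u)+Ce^{-\epsilon_0R},\qquad0\le\xi\le\xi_1.\tag{4.3}$$

This deforms $u$ into $v=(1-\phi_u)u$.

**Step 2. Contracting the empty space.** For $0<t\le1$, define a map $T_t$ of $\mathbb R^N$ by
$$(T_tx)_i=\int_0^{x_i}\Big(t+(1-t)\max_z\beta_z1_{\{|y-z_i|\le3R\}}\Big)dy.$$
It is a bi-Lipschitz homeomorphism, $T_1$ is the identity, and $|T_tx-tx|\le CR$. It is a translation on each ball $B(z,3R)$ with $\alpha_z>0$.

Call $z$ *far* if $|z|>2R+N$. If $z$ is far and $\beta_z>0$, then $\Gamma(u)\le3s$ gives $w(z)\le Cs$. Hence $v=v_0+v_1$, where $v_0$ is supported in $B_{5R}$ and $v_1$ is supported near the far points.

Some far $z$ has $\alpha_z=1$. Indeed, $I(u)=(\frac12-\frac1{p+1})\int a|u|^{p+1}$ on $\mathcal N\cup\{0\}$. So otherwise (4.2) and $d(u)\le3r$ would give $I(u)\le\max_KI+Cr+o_b(1)$, which is false for small $r$ and $b$.

The function
$$t\mapsto(1-t)s+\sum_{z\text{ far}}\beta_zw(tz)$$
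is strictly decreasing by (h₃). It is at least $w(0)$ at $t=0$ and at most $Cs$ at $t=1$. For a large fixed $M$, it therefore equals $Ms$ at a unique $t(u)\in(0,1)$, which depends continuously on $u$.

We deform $v$ through
$$v^t=v_0+v_1\circ T_t^{-1},\qquad t(u)\le t\le1.$$
The composition preserves the $H^1$ and $L^{p+1}$ norms of $v_1$. It is continuous in $(t,u)$ in $L^2$, and hence in $H^1$.

In this range, $w(tz)\le Ms$ for every far $z$ with $\alpha_z>0$. By (4.1) the two supports remain disjoint, and $w(T_tx)=w(tx)+O(Rs^{1+\theta})$ on the support of $v_1$. By (h₃),

$$I(\xi v^t)-I(\xi v)=-\int\big(w(tx)-w(x)\big)e(\xi v_1)\,dx+O(Rs^{1+\theta}).\tag{4.4}$$

The integrand is nonnegative. Together with (4.3), this proves the first estimate.

**Step 3. The gain.** At $t=t(u)$, some far $z$ with $\beta_z>0$ has $w(tz)\ge Ms/C$. If $\|I'(u)\|\le\delta_2$, with $\delta_2$ small in terms of $b$, Lemma 3.1 shows that $z$ is at bounded distance from a cube $Q_{z'}\subset S\setminus S_0$.

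This cube has $\alpha_{z'}=1$, so $|v_1|\ge|u|/2$ on it. By (4.1), $w(tx)\ge Ms/C$ and $w(x)\le Cs$ there. Thus, for $\xi=\xi(v^t)$, the integral in (4.4) is at least $(M/C-C)s$, with $C$ independent of $M$. Choosing $M$ large gives the second estimate.

The coefficients $\alpha_z,\beta_z$ are even in $u$, so the deformation is odd. ∎

Let $\mathcal F^t$ be the negative gradient flow of $I$ on $\mathcal N$. On $\mathcal N^{c+1}$ the constrained gradient is Lipschitz, and its norm is comparable to $\|I'(u)\|$.

**Lemma 4.4.** *For small $s$ there are $T\ge1$ and an odd continuous map $\eta:\mathcal N^{c+\omega_1}\to\mathcal N$ such that, for each $u$, either $I(\eta(u))<c$ or $\eta(u)=\mathcal F^Tu\notin\Omega$.*

*Proof.* Write $\bar u=\mathcal F^Tu$ and
$$\mathcal T=\{d\le2r,\ \Gamma\le\sigma+\omega/2\}\setminus\{d<r,\ \Gamma<\sigma-\omega/2\}.$$
We claim that, for large $T$, $I(\bar u)\ge c-\omega_1$ implies $\bar u\notin\mathcal T$.

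Suppose not. Follow the orbit backwards from $\bar u$ as long as $d$ has changed by at most $r/2$ and $\Gamma$ by at most $\omega/2$. On this arc, Lemma 4.1 gives $\|I'\|>\omega$, and hence
$$|\dot d|\le\frac C\omega|\dot I|,\qquad|\dot\Gamma|\le\frac{Cs}\omega|\dot I|.$$
The energy drops by at most $2\omega_1$. So $d$ changes by $O(\omega_1/\omega)=o(1)$ and $\Gamma$ by $O(s\omega_1/\omega)=o(\omega)$. The arc is therefore the whole orbit. But then the energy drops by at least $T\omega^2/C$, which is impossible for large $T$.

Take an even continuous function $\varsigma:\mathcal N\to[0,1]$ such that:

- $\varsigma=1$ on $\{d\le r,\ \Gamma\le\sigma-\omega/2,\ I\ge c-\omega_1\}$;
- $\varsigma=0$ outside $\{d\le2r,\ \Gamma\le\sigma+\omega/2,\ I\ge c-2\omega_1\}$.

Set $\eta(u)=H(\varsigma(\bar u),\bar u)$, understood as $\bar u$ where $\varsigma(\bar u)=0$.

If $I(\bar u)<c-\omega_1$, then $I(\eta(u))<c$, because $Rs^{1+\theta}=o(\omega_1)$. Otherwise the claim leaves two cases. In the first, $\varsigma(\bar u)=0$ and $\bar u\notin\Omega$. In the second, $\varsigma(\bar u)=1$. Then the energy drop during the last unit of time gives $\|I'(\bar u)\|^2\le C\omega_1$. By Lemma 4.3, $I(\eta(u))\le c+\omega_1-s<c$. ∎

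## 5. Critical levels and bifurcating families

**Lemma 5.1.** *We have $0<c_n<\infty$ and $c_n\to\infty$. The divergence is uniform over coefficients with given bounds on $\|a\|_\infty$, $\|V\|_\infty$ and $\|1/V\|_\infty$.*

*Proof.* The Sobolev inequality gives $\inf_{\mathcal N}I>0$. Finiteness follows by projecting onto $\mathcal N$ the unit sphere of an $n$-dimensional space of functions supported where $a\ge1/2$.

Let $\Sigma\subset\mathcal N^c$ be compact and symmetric. Use $\phi_u$ and $T_t$ from Lemma 4.3, now with $b$ small and $R$ large depending only on $c$ and the given bounds. By (4.2), each $u\in\Sigma$ has a cube with $\alpha_z=1$. By compactness there is $t>0$ such that $t|z|\le1$ whenever $\alpha_z>0$ for some $u\in\Sigma$.

The odd continuous map $u\mapsto((1-\phi_u)u)\circ T_t^{-1}$ sends $\Sigma$ into a fixed bounded subset of $H^1_0(B_{CR})$, and its values have $L^2$ norm at least $b/2$. Their projections onto the first $n_0$ Dirichlet eigenfunctions are therefore nonzero, for some $n_0$ independent of $\Sigma$. So $\Sigma$ has genus at most $n_0$. ∎

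*Proof of Theorem 1.1.* Suppose that $c=c_n$ is not a critical value. The set
$$\mathcal K_0=\{v\in\mathcal K:I(v)\le c-c_\infty\}$$
is weakly compact by (PS). By Lemma 4.2, each of its points lies in a block with $\max I\le c-c_\infty/2$. Hence it lies in a set $\Omega$ to which Lemma 4.4 applies.

These sets are weakly open in $\mathcal K_0$, so finitely many of them, $\Omega_1,\dots,\Omega_k$, cover $\mathcal K_0$. Let $\eta_1,\dots,\eta_k$ be the corresponding maps. For large $i$, each of them sends $\mathcal N^{c+1/i}$ into itself.

Take a compact symmetric set $\Sigma_i\subset\mathcal N^{c+1/i}$ of genus at least $n$. Its image under $\eta_k\circ\dots\circ\eta_1$ also has genus at least $n$. Thus there is $u_i^0\in\Sigma_i$ such that the points $u_i^j=\eta_j(u_i^{j-1})$ satisfy $I(u_i^k)\ge c$.

By backward induction on $j$, the second alternative of Lemma 4.4 holds at every step. So $u_i^j\notin\Omega_j$, and all the $u_i^j$ lie on one orbit of the flow, of fixed duration, along which $c\le I\le c+1/i$. It follows that $u_i^0$ is a Palais–Smale sequence at level $c$, and that $u_i^j-u_i^0\to0$.

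Since $c$ is not a critical value, (PS) gives a subsequence converging weakly to some $v\in\mathcal K_0$. Then $v\in\Omega_j$ for some $j$, and so $u_i^j\in\Omega_j$ for large $i$ in the subsequence. This contradiction, together with Lemma 5.1, proves the theorem. ∎

*Proof of Theorem 1.2.* As in [BP], put
$$\lambda=-\varepsilon^2,\qquad\psi(x)=(\varepsilon^2/A)^{1/(p-1)}u(\varepsilon x).$$
Then (1.1) becomes (1.2), with $V=1$ and coefficient $a(x/\varepsilon)/A$. For each $\varepsilon>0$, hypothesis (h₃) holds with
$$w=(1+|x|^2)^{-\gamma/2},\qquad k_V=0,\qquad k_a=L\varepsilon^\gamma/A,\qquad\theta=\min(1,1/\gamma,\vartheta/\gamma).$$
Theorem 1.1 gives solutions $u_{n,\varepsilon}$ at the levels $c_n(\varepsilon)$.

By Lemma 5.1, $c_n(\varepsilon)\ge c_n^-$, where $c_n^-\to\infty$ does not depend on $\varepsilon$. For $\varepsilon\le1$ we have $a(x/\varepsilon)\ge A/2$ outside a fixed ball, so $c_n(\varepsilon)\le c_n^+<\infty$. Pass to a subsequence of indices for which the intervals $[c_n^-,c_n^+]$ are disjoint. This proves 1 and 2.

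For fixed $n$ and $\varepsilon\le1$, the solutions $u_{n,\varepsilon}$ are bounded in $H^1$, and hence in $L^\infty$. Therefore
$$\|\psi_{n,\lambda}\|_\infty\le C_n\varepsilon^{2/(p-1)},\qquad\|\psi_{n,\lambda}\|^2\le C_n\varepsilon^{4/(p-1)-N},$$
which proves 3. ∎
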